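\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}
\title[Optimal approximation of kinetic equations]{Optimal strong approximation of stochastic kinetic equations with rough forces}
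\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal order of strong approximation for the Langevin equation in dimension $d\ge2$ with a bounded force that is $\alpha$-H\"older in the position, $1/2<\alpha<1$. With $n$ linear measurements of the noise fixed in advance, the minimal error is of exact order $n^{-(1+\alpha)}$. With adaptive measurements it is of the smaller exact order $n^{-(3\alpha/2+3/4)}$. Both orders are attained by one-step schemes. The upper bounds hold in every dimension and, for mean-field systems, uniformly in the number of particles. For discontinuous forces of bounded variation and absolutely continuous initial laws, we obtain convergence in probability with every order below $3/2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Langevin equation
\begin{equation}\label{eq:SDE}
dX_t=V_t\,dt,\qquad dV_t=\big(F(t,X_t)-\gamma V_t\big)\,dt+dW_t,\qquad t\in[0,1].
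\end{equation}
Here $Z_t=(X_t,V_t)\in\R^{2d}$, the friction $\gamma\ge0$ is a constant, $W$ is a standard Brownian motion on $(\Omega,\cF,(\cF_t),\PP)$, and $Z_0$ is $\cF_0$-measurable. The force $F$ is bounded and may be nowhere differentiable. We also treat the particle system
\begin{equation}\label{eq:particles}
\begin{gathered}
dX^i_t=V^i_t\,dt,\qquad dV^i_t=\big(b^i(t,X_t)-\gamma V^i_t\big)\,dt+dW^i_t,\qquad 1\le i\le N,\\
b^i(t,x):=F(t,x^i)+\frac1N\sum_{l\ne i}K(t,x^i-x^l),
\end{gathered}
\end{equation}
with independent Brownian motions $W^i$. For $N=1$ this is \eqref{eq:SDE}.

The noise reaches the position only through the velocity, and the known pathwise uniqueness theorems require regularity in $x$. For general drifts $b(t,x,v)$, Chaudru de Raynal \cite{CdR} required a H\"older exponent above $2/3$. Chen and Hao \cite{CH} recently showed that the exponent $1/2$ suffices for forces $F(x)$.

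Less is known about approximation. For nondegenerate equations with additive noise and $\beta$-H\"older drift, the Euler scheme has strong order $(1+\beta)/2$ up to an arbitrarily small loss \cite{BDG}, and methods based on fixed evaluations and integrals of $W$ cannot do better \cite{EMY}. For degenerate equations, Leobacher and Sz\"olgyenyi \cite{LS} obtained order almost $1/4$ for piecewise Lipschitz drifts. Hao, L\^e and Ling \cite{HLL} proposed a scheme that evaluates the drift along the free transport, and obtained a strong order slightly above $1/2$ for singular kinetic drifts. See \cite{Ling} for stable noise and \cite{HLL2} for the weak error. Two questions are raised in \cite{HLL}. Does the regularity in the position, which is needed for uniqueness, also improve the rate? Can the analysis be carried over to particle systems?

For drifts that are rough in $v$, the first question is obstructed by \cite{EMY}, since a drift $b(v)$ gives a closed nondegenerate equation for the velocity. We answer both questions for forces of the form \eqref{eq:SDE}--\eqref{eq:particles}, and we show that the resulting orders in the time step are optimal.

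\subsection*{The numerical schemes}
Let $h=1/n$, $k_n(t)=\lfloor nt\rfloor/n$ and $\psi(t)=\int_0^te^{-\gamma u}du$. For a $C^1$ path $\xi$, the free flight from the last grid point is
\[
\bar\xi_t:=\xi_{k_n(t)}+\psi(t-k_n(t))\,\xi'_{k_n(t)}.
\]
For a force $f$, let $f^h$ be its part with frequencies up to $h^{-3/2}$, defined in \eqref{eq:fh}. Put
\[
T_1f(t,\xi):=f(t,\bar\xi_t),\qquad
T_2f(t,\xi):=f(t,\bar\xi_t)+\nabla f^h(t,\bar\xi_t)(\xi_t-\bar\xi_t).
\]
For $\iota\in\{1,2\}$, \emph{Scheme $\iota$} is the process $Z^n=(X^n,V^n)$ given by
\begin{equation}\label{eq:scheme}
dX^n_t=V^n_t\,dt,\qquad dV^n_t=\big(T_\iota F(t,X^n)-\gamma V^n_t\big)\,dt+dW_t,\qquad Z^n_0=Z_0.
\end{equation}
For \eqref{eq:particles}, we replace $b^i$ by $T_\iota F(t,X^{n,i})+N^{-1}\sum_{l\ne i}T_\iota K(t,X^{n,i}-X^{n,l})$.

When $\gamma=0$, Scheme 1 is the scheme of \cite{HLL} without taming. One step of it uses $2d$ fixed linear functionals of $W$. Scheme 2 is a version of local linearization \cite{Oz}, performed along the flight. On each step it is a linear equation, so it also uses $2d$ linear functionals of $W$, but these depend on the current state.

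\subsection*{The convergence orders}
For $\alpha$-H\"older forces with $1/2<\alpha<1$, Schemes 1 and 2 have the strong orders
\[
r_1:=1+\alpha\qquad\text{and}\qquad r_2:=\frac{3\alpha}2+\frac34,
\]
with no logarithmic loss. Note that $3/2<r_1<r_2$. For $d\ge2$, no method based on fixed linear functionals of the noise has a better order than $r_1$, and no adaptive method has a better order than $r_2$.

\subsection*{Outline of the argument}
\begin{enumerate}
\item Integrating a function of frequency $\lambda$ along the position gains a factor $\lambda^{-1/2}$, whereas kinetic scaling only suggests $\lambda^{-1/3}$. This gain is the basis of \cite{CH}, and it is a probabilistic form of velocity averaging \cite{GLPS}. We prove a version that applies on a single time step and to the flight $\bar\xi$.
\item We split the local errors into a martingale and its compensator. For Scheme $\iota$, frequency $\lambda$ contributes
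\[
\lambda^{-\alpha}\,(1\wedge\lambda h^{3/2})^{\iota}\,(h\wedge\lambda^{-1})^{1/2}
\]
to the martingale. This is largest at $\lambda=h^{-1}$ if $\iota=1$, and at $\lambda=h^{-3/2}$ if $\iota=2$. The two values are $h^{r_1}$ and $h^{r_2}$.
\item To pass to the global error we linearize with an averaged field, following Davie \cite{Da} and Catellier and Gubinelli \cite{CG}. Because the equation is of second order, an integration by parts gives a Volterra equation whose kernel has exponential moments. Only one or two particles enter each estimate, so the constants do not depend on $N$.
\item For the lower bounds we reveal all of the noise except $Cn$ Gaussian coordinates, each of which moves the position on one short interval. Fixed measurements miss a positive fraction of the first Wiener chaos in these coordinates. Adaptive measurements miss a positive fraction of the second.
\end{enumerate}

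\subsection*{Organization of the paper}
Section \ref{sec:results} states the results, and Section \ref{sec:tools} contains the averaging estimates. Stability is proved in Section \ref{sec:stability}, and the local errors are estimated in Section \ref{sec:local}. Section \ref{sec:proofs} proves the upper and lower bounds. The appendix contains a lemma on Gaussian conditioning.

\section{Notations and main results}\label{sec:results}

\subsection{Notations}
We use the uniformly local norms $\|f\|_p:=\sup_{y\in\R^d}\|f\|_{L^p(y+[0,1]^d)}$. Let $f=\sum_{j\ge0}f_j$ be a standard Littlewood--Paley decomposition. The spectrum of $f_j$ lies in $\mathcal C_j$, where $\mathcal C_0=\{|k|\le2\}$ and $\mathcal C_j=\{2^{j-1}\le|k|\le2^{j+1}\}$ for $j\ge1$. For a Borel function $f$ on $[0,1]\times\R^d$, set
\begin{equation}\label{eq:fh}
\|f\|_{\alpha,p}:=\sup_{t\in[0,1]}\sup_{j\ge0}2^{j\alpha}\|f_j(t)\|_p,
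\qquad f^h:=\sum_{2^j\le h^{-3/2}}f_j.
\end{equation}
For $0<\alpha<1$, the norm $\|\cdot\|_{\alpha,\infty}$ is equivalent to that of $L^\infty_tC^\alpha_x$.

For a random variable $\Phi$ we write $\|\Phi\|_{L^q}$ for its norm in $L^q(\Omega)$, and $\|\Phi\|_{q|s}$ for the essential supremum of $\E[|\Phi|^q\,|\,\cF_s]^{1/q}$. For a process $Y$, put $Y^*:=\sup_{t\le1}|Y_t|$. The constants in $\lesssim$, $\gtrsim$ and $\asymp$ never depend on $n$, $N$ or the frequency.

\begin{definition}
Fix $F$ and let $Z_0=0$. A \emph{method with $n$ measurements} draws a random element $\omega_0$ independent of $W$, observes $y_k=\ell_k(W)$ for $k=1,\dots,n$, and returns a measurable function $\widehat Z$ of $(\omega_0,y_1,\dots,y_n)$. Each $\ell_k$ is a real continuous linear functional on $C([0,1];\R^d)$ that depends measurably on $(\omega_0,y_1,\dots,y_{k-1})$. The method is \emph{non-adaptive} if the $\ell_k$ depend only on $\omega_0$. Define
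\[
e_n^{\rm ad}(\alpha):=\sup_{\|F\|_{\alpha,\infty}\le1}\ \inf_{\widehat Z}\ \|Z_1-\widehat Z\|_{L^2},
\]
where the infimum is over all such methods. Define $e_n^{\rm non}(\alpha)$ in the same way with non-adaptive methods.
\end{definition}

A method may depend on $F$ in any way, and only measurements of the noise are counted.

\subsection{Main results}

\begin{theorem}[Optimal orders]\label{thm:main}
Let $d\ge2$, $\gamma\ge0$ and $\alpha\in(1/2,1)$. Then, for all $n\ge1$,
\[
e_n^{\rm non}(\alpha)\asymp n^{-(1+\alpha)},\qquad
e_n^{\rm ad}(\alpha)\asymp n^{-(3\alpha/2+3/4)}.
\]
The first lower bound holds already for time-independent forces. So does the second if $d\ge3$.
\end{theorem}

The schemes converge under either of the following, more general, conditions.

\begin{assumption}\label{ass:A}
We have $\alpha\in[1/2,1)$, $p\in(6d,\infty]$ and $\|F\|_{\alpha,p}+\|K\|_{\alpha,p}\le M$. The forces are then bounded, and we use their versions that are continuous in $x$.
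\end{assumption}

\begin{assumption}\label{ass:B}
We have $N=1$ and $\alpha\in[1/2,1)$. The force $F$ is bounded with $\|F\|_{\alpha,2}<\infty$, and $Z_0$ has a Lebesgue density.
\end{assumption}

\begin{theorem}[Convergence of the schemes]\label{thm:upper}
Let $d\ge1$, $\gamma\ge0$, $m\ge1$ and $\iota\in\{1,2\}$.
\begin{enumerate}[(i)]
\item \textbf{(Strong convergence)} Under Assumption \ref{ass:A}, the system \eqref{eq:particles} has a pathwise unique strong solution. If $\alpha>1/2$, Scheme $\iota$ satisfies
\[
\max_{i\le N}\big\|(Z^i-Z^{n,i})^*\big\|_{L^m}\le Cn^{-r_\iota}.
\]
If $\alpha=1/2$, the bound is $C_\eps n^{-3/2+\eps}$ for every $\eps>0$. Apart from $\eps$, the constants depend only on $d,\gamma,\alpha,p,M,m$.
\item \textbf{(Mean-field limit)} Under Assumption \ref{ass:A}, let $\alpha>1/2$ and let the $Z^i_0$ be i.i.d. Let $Z^{\infty,i}$ solve the McKean--Vlasov equation with data $(Z^i_0,W^i)$, that is, \eqref{eq:SDE} with the force $F(t)+K(t)*\varrho_t$, where $\varrho_t$ is the law of $X^{\infty,i}_t$. This equation has a unique solution, and
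\[
\max_{i\le N}\big\|(Z^{\infty,i}-Z^{n,i})^*\big\|_{L^m}\le C\big(N^{-1/2}+n^{-r_\iota}\big).
\]
\item \textbf{(Discontinuous forces)} Under Assumption \ref{ass:B}, let $Z$ be any solution of \eqref{eq:SDE}, and let $Z^n$ be Scheme 1 with the same data. For every $t\in[0,1]$ and $\eps>0$,
\[
n^{1+\alpha-\eps}\,|Z_t-Z^n_t|\longrightarrow0\quad\text{in probability}.
\]
\end{enumerate}
\end{theorem}

\subsection*{Discussion of the results}
\begin{enumerate}
\item \textbf{Convergence.} Forces with $2/3$ of a derivative in $L^p$, $p>3d$, have the position regularity considered in \cite{HLL}. By the Besov embedding, they satisfy Assumption \ref{ass:A} for some $\alpha>1/2$ and some integrability exponent above $6d$. The scheme of \cite{HLL} therefore has order above $3/2$ for them.

If $F$ is bounded and its total variation in $x$ on unit cubes is uniformly bounded, then $\|F(t,\cdot+y)-F(t)\|_2^2\lesssim|y|$. Hence (iii) applies with $\alpha=1/2$ and gives every order below $3/2$. The order $1/4$ of \cite{LS} concerns mean-square errors and a different class of equations, so neither result contains the other.
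\item \textbf{Optimality.} I know of no earlier matching upper and lower bounds for kinetic equations with rough forces. Adaptive evaluation of $W$ is known to improve the order for scalar equations with discontinuous drift \cite{Ya}. Here the time grid is uniform, and the gain comes from adapting the functionals.
\item \textbf{Well-posedness and particles.} Pathwise uniqueness for $F\in C^{1/2}$ is due to \cite{CH}. We derive the version needed here from our stability estimate. Propagation of chaos for kinetic systems with H\"older or singular kernels is studied in \cite{Ho,HZZ}, among other works. Part (ii) is a pathwise bound that includes the time discretization and imposes no relation between $n$ and $N$.
\item \textbf{Limitations.} As in \cite{HLL}, the deterministic integrals in each step are taken to be exact, and their cost is not counted. The lower bounds are minimax statements, in which the hard force depends on $n$, and they do not cover $d=1$. Drifts that are rough in $v$ and unbounded kernels such as the Coulomb force are not treated.
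\end{enumerate}

\section{Tools}\label{sec:tools}

Unless stated otherwise, $\alpha$ and $p$ are as in Assumption \ref{ass:A}. We put
\[
\eta:=\frac14-\frac{3d}{2p}\in\Big(0,\frac14\Big],\qquad \alpha':=\alpha-\frac dp\in\Big(\frac13,1\Big).
\]

\subsection{Estimates for dyadic blocks}
The norm $\|\cdot\|_p$ is translation invariant, so convolution with an integrable kernel is bounded for it. The usual kernel proofs \cite[Lemmas 2.1 and 2.4]{BCD} therefore give, for $g$ with spectrum in $\mathcal C_j$ and $0\le t\le2$,
\begin{equation}\label{eq:blocks}
\|\nabla^kg\|_p\lesssim2^{jk}\|g\|_p,\qquad
\|g\|_\infty\lesssim2^{jd/p}\|g\|_p,\qquad
\|e^{t\Delta/2}g\|_p\lesssim e^{-ct4^j}\|g\|_p.
\end{equation}
For the middle bound, apply H\"older's inequality on each unit cube and use the rapid decay of the kernel.

If $\zeta$ is Gaussian with mean $x$ and covariance $vI$, $0<v\le2$, its density at $y$ is at most $v^{-d/2}e^{-|y-x|^2/4}$. Summing over unit cubes gives, for every $g$ and $p\ge2$,
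\begin{equation}\label{eq:gauss}
\|g(\zeta)\|_{L^2}\le\|g(\zeta)\|_{L^p}\lesssim v^{-d/(2p)}\|g\|_p.
\end{equation}

\subsection{Kinetic processes}
We call an adapted $C^1$ process $\xi$ \emph{kinetic} if
\[
d\xi'_t=(\beta_t-\gamma\xi'_t)\,dt+\sigma\,dB_t,
\]
where $B$ is an $(\cF_t)$-Brownian motion, $\sigma\in\{1,\sqrt2\}$, and the drift $\beta$ is progressively measurable and bounded by a constant. We call it \emph{free} if $\beta=0$. Constants may depend on the bound for $\beta$. For $s\le r$,
\begin{equation}\label{eq:mild}
\xi_r=\xi_s+\psi(r-s)\xi_s'+\int_s^r\psi(r-u)\,(\beta_u\,du+\sigma\,dB_u).
\end{equation}
By Girsanov's theorem, $\xi$ is free under an equivalent measure $\mathbb Q$ that agrees with $\PP$ on $\cF_0$. By the Cauchy--Schwarz inequality, for $\Phi\ge0$,
\begin{equation}\label{eq:girsanov}
\E[\Phi\,|\,\cF_s]\lesssim\E_{\mathbb Q}[\Phi^2\,|\,\cF_s]^{1/2}.
\end{equation}

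We use the John--Nirenberg inequality in the following form \cite[Section 2]{Le}. If $A$ is a bounded continuous adapted process and
\begin{equation}\label{eq:BMO}
\E\big[|A_{u'}-A_u|\,\big|\,\cF_u\big]\le\kappa\qquad\text{for all }s\le u\le u'\le t,
\end{equation}
then
\begin{equation}\label{eq:JN}
\Big\|\sup_{u\in[s,t]}|A_u-A_s|\Big\|_{q|s}\le Cq\kappa\qquad\text{for all }q\ge1.
\end{equation}
Deterministic times suffice in \eqref{eq:BMO}: approximation by finitely valued stopping times, and comparison with $A_t$, give the same bound with $2\kappa$ for stopping times. By \eqref{eq:girsanov}, if \eqref{eq:BMO} holds under $\mathbb Q$, then \eqref{eq:JN} holds under $\PP$ with a larger constant.

\subsection{The gain of half a derivative}
The next lemma is a local version of the estimate in \cite[Lemma 3.5]{CH}. It applies both to a free process and to its flight.

\begin{lemma}\label{lem:average}
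Let $I\subset(0,1]$ be an interval, and let $a$ be nondecreasing on $I$ with $r/2\le a(r)\le r$. For a deterministic Borel path $(x_r)$, put
\[
\zeta_r=x_r+\sigma\int_0^{a(r)}\psi(r-u)\,dB_u.
\]
If $G(r,\cdot)$ has spectrum in $\mathcal C_j$ for every $r$, then
\[
\E\Big|\int_IG(r,\zeta_r)\,dr\Big|^2
\lesssim\sup_{r\in I}\|G(r)\|_p^2\;\big(|I|\wedge2^{-j}\big)\int_Ir^{2\eta-1}\,dr.
\]
\end{lemma}

\begin{proof}
Let $r<r'$ lie in $I$, and put $\delta=r'-r$. The covariance of $\zeta_r$ is $vI$ with $v\asymp r^3$. Gaussian regression gives
\[
\zeta_{r'}=x_{r'}+\kappa(\zeta_r-x_r)+\zeta^\perp,
\]
where $\zeta^\perp$ is centered and independent of $\zeta_r$, with covariance $wI$. Since $\psi$ and $a$ are nondecreasing, $\kappa\ge1$. Also $\kappa^2v+w\le2$.

The identity $\psi(r'-u)=\psi(\delta)+e^{-\gamma\delta}\psi(r-u)$ yields
\[
w\ge\psi(\delta)^2\min_{c\in\R}\int_0^{r/2}\big(1-c\,\psi(r-u)\big)^2du.
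\]
The minimum equals $(r/2)\Var(\Psi)/\E\Psi^2$, where $\Psi$ is the value of $\psi$ at a uniform point of $[r/2,r]$. Since $e^{-\gamma}\le\psi'\le1$, this ratio is bounded below. Hence $w\gtrsim r\delta^2$.

Condition on $\zeta_r$, and apply the Cauchy--Schwarz inequality, \eqref{eq:gauss} and \eqref{eq:blocks}:
\begin{align*}
\big|\E\,G(r,\zeta_r)\cdot G(r',\zeta_{r'})\big|
&\le\|G(r,\zeta_r)\|_{L^2}\,\big\|(e^{w\Delta/2}G(r'))(x_{r'}+\kappa(\zeta_r-x_r))\big\|_{L^2}\\
&\lesssim r^{-3d/p}\,e^{-c4^jr\delta^2}\,\sup_I\|G\|_p^2.
\end{align*}
The integral of the exponential over $r'\in I$ is at most $Cr^{-1/2}(|I|\wedge2^{-j})$. Finally, $-3d/p-1/2=2\eta-1$.
\end{proof}

\begin{corollary}\label{cor:average}
Let $\xi$ be kinetic, and let $G(r,\cdot)$ have spectrum in $\mathcal C_j$. For $0\le s\le t\le1$ and $q\ge1$,
\[
\Big\|\sup_{u\in[s,t]}\Big|\int_s^uG(r,\xi_r)\,dr\Big|\Big\|_{q|s}
\le Cq\,2^{-j/2}(t-s)^\eta\sup_r\|G(r)\|_p.
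\]
\end{corollary}

\begin{proof}
Under $\mathbb Q$, condition on $\cF_u$ and move the time origin to $u$. By \eqref{eq:mild}, Lemma \ref{lem:average} applies with $a(r)=r$ and gives \eqref{eq:BMO}. Now use \eqref{eq:JN}.
\end{proof}

\section{Strong well-posedness and stability}\label{sec:stability}

Let $Z$ solve \eqref{eq:particles}. Let $\widetilde Z=(\widetilde X,\widetilde V)$ have the same initial value, where each $\widetilde X^i$ is a kinetic process with velocity $\widetilde V^i$, noise $W^i$ and drift $\beta^i$, and $|\beta^i|\le M'$. The \emph{defect} of $\widetilde Z$ is
\[
R^i_t:=\int_0^t\big(\beta^i_r-b^i(r,\widetilde X_r)\big)\,dr.
\]

\begin{proposition}\label{prop:stability}
Suppose that Assumption \ref{ass:A} holds. For an integer $J\ge0$, let $\Lambda_J=\sum_{j\le J}2^{j(1/2-\alpha)}$. Then
\[
\max_i\big\|(Z^i-\widetilde Z^i)^*\big\|_{L^m}
\le\exp\big(C\Lambda_J^{1/(1+\eta)}\big)\Big(\max_i\|(R^i)^*\|_{L^{2m}}+2^{-J}\Big),
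\]
where $C$ depends only on $d,\gamma,\alpha,p,M,M',m$.
\end{proposition}

\begin{proof}
\textbf{Step 1: linearization.} Put $Y=X-\widetilde X$ and $U=Y'$. Split $F$ and $K$ into the blocks $j\le J$ and $j>J$, and write $b=b_{\le J}+b_{>J}$ accordingly. Define
\begin{align*}
A_t&=\int_0^1\int_0^t\nabla b_{\le J}(r,\widetilde X_r+uY_r)\,dr\,du,\\
H_t&=\int_0^t\big(b_{>J}(r,X_r)-b_{>J}(r,\widetilde X_r)\big)\,dr-R_t.
\end{align*}
Then $U_t=\int_0^tdA_r\,Y_r-\gamma Y_t+H_t$. Integration by parts gives, for $s\le t$,
\begin{equation}\label{eq:volterra}
U_t=U_s+(A_t-A_s)Y_s+H_t-H_s+\int_s^t(A_t-A_r-\gamma)U_r\,dr.
\end{equation}

For each $u\in[0,1]$, the process $\widetilde X^i+uY^i$ is kinetic with $\sigma=1$. The difference of two such processes with distinct indices is kinetic with $\sigma=\sqrt2$. We may therefore apply Corollary \ref{cor:average} separately to each term of $b^i$. Since $\alpha+1/2\ge1$,
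\[
\mathsf e:=\max_i\|(H^i)^*\|_{L^{2m}}\lesssim\max_i\|(R^i)^*\|_{L^{2m}}+2^{-J}.
\]
Write $A=(A^{il})$ in $d\times d$ blocks. Put $\pi_{ii}=1$ and $\pi_{il}=1/N$ for $l\ne i$, so that $\sum_l\pi_{il}\le2$. On an interval $[s,s+\theta]$, define $a_{il}$ by
\[
\pi_{il}a_{il}=\gamma\1_{i=l}+\sup_{r,t\in[s,s+\theta]}|A^{il}_t-A^{il}_r|.
\]
The same corollary and \eqref{eq:blocks} give
\begin{equation}\label{eq:amoments}
\|a_{il}\|_{q|s}\le C_0\,q\,(1+\Lambda_J\theta^\eta),\qquad q\ge1.
\end{equation}

\textbf{Step 2: iteration.} Iterating \eqref{eq:volterra} pathwise, we obtain, with $i_0=i$,
\begin{multline*}
\sup_{[s,s+\theta]}|U^i|\le\sum_{k\ge0}\frac{\theta^k}{k!}\sum_{i_1,\dots,i_k}
\Big(\prod_{\nu=1}^k\pi_{i_{\nu-1}i_\nu}a_{i_{\nu-1}i_\nu}\Big)\\
\times\Big(|U^{i_k}_s|+\sum_l\pi_{i_kl}a_{i_kl}|Y^l_s|+2(H^{i_k})^*\Big).
\end{multline*}
By H\"older's inequality and \eqref{eq:amoments}, a product of $k$ of the variables $a_{il}$ has $\|\cdot\|_{2m|s}$-norm at most $(2mkC_0(1+\Lambda_J\theta^\eta))^k$. Set $\omega=4emC_0\theta(1+\Lambda_J\theta^\eta)$. The variables $U_s,Y_s$ are $\cF_s$-measurable, and $k^k\le e^kk!$. Hence the $k$-th term has $L^m$ norm at most
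\[
\omega^k\Big(\max_l\|U^l_s\|_{L^m}+2\mathsf e\Big)+(k+1)\,\omega^{k+1}\,\theta^{-1}\max_l\|Y^l_s\|_{L^m}.
\]
Choose an integer $1/\theta\lesssim\Lambda_J^{1/(1+\eta)}$ for which $\omega\le1/2$, and put
\[
y(s)=\max_i\Big\|\sup_{[0,s]}|U^i|\Big\|_{L^m}+\theta^{-1}\max_i\Big\|\sup_{[0,s]}|Y^i|\Big\|_{L^m}.
\]
Since $Y'=U$, we have shown that $y(s+\theta)\le C(y(s)+\mathsf e)$. Also $y(0)=0$. Applying this $1/\theta$ times proves the proposition.
\end{proof}

\begin{corollary}\label{cor:wellposed}
Under Assumption \ref{ass:A}, the system \eqref{eq:particles} has a pathwise unique strong solution.
\end{corollary}

\begin{proof}
Girsanov's theorem gives a weak solution. A second solution with the same data has defect zero. Since $\Lambda_J\le J+1$ and $\eta>0$, letting $J\to\infty$ in Proposition \ref{prop:stability} gives pathwise uniqueness. The Yamada--Watanabe theorem gives strong existence.
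\end{proof}

\section{Quantitative estimates for the local errors}\label{sec:local}

For a force $f$ and a $C^1$ path $\xi$, define
\[
\cE^\iota_t[f,\xi]:=\int_0^t\big(f(r,\xi_r)-T_\iota f(r,\xi)\big)\,dr.
\]

\begin{proposition}\label{prop:local}
Let $\|f\|_{\alpha,p}\le1$ and let $\xi$ be kinetic. For every $q\ge1$,
\[
\big\|\cE^\iota[f,\xi]^*\big\|_{L^q}\lesssim_qh^{r_\iota},
\]
except that the bound has an additional factor $\log(2n)$ when $\iota=1$ and $\alpha=1/2$.
\end{proposition}

\begin{proof}
\textbf{Step 1: truncation.} Let $D=\xi-\bar\xi$. By \eqref{eq:mild}, all moments of $h^{-3/2}\sup|D|$ over one step are bounded. By \eqref{eq:blocks} and $\alpha'>1/3$,
\begin{equation}\label{eq:gradfh}
\|\nabla f^h\|_\infty\lesssim h^{-\frac32(1-\alpha')}\le h^{-1}.
\end{equation}
Hence the integrand of $\cE^\iota$ has bounded moments of all orders. Put $\rho=h^{3/2-\eta/2}$. The probability that $|D_r|>\rho$ is $O(h^k)$ for every $k$. We may therefore multiply the integrand by $\1_{|D_r|\le\rho}$, at a cost $O(h^3)$ in $L^q$.

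With $\lambda=2^j$, the truncated integrand is $\sum_jG_j(r,\bar\xi_r,D_r)$, where
\[
G_j(r,x,y)=\1_{|y|\le\rho}\Big(f_j(r,x+y)-f_j(r,x)-\1_{\{\iota=2,\ \lambda\le h^{-3/2}\}}\nabla f_j(r,x)\,y\Big).
\]
As a function of $x$, this has spectrum in $\mathcal C_j$. Let $\mu_\lambda=1\wedge\lambda h^{3/2}$. Taylor's formula and \eqref{eq:blocks} give
\begin{equation}\label{eq:Gj}
\|G_j(r,\cdot,y)\|_p\lesssim\lambda^{-\alpha}\mu_\lambda^\iota\,(1+h^{-3/2}|y|)^2.
\end{equation}
In particular,
\begin{equation}\label{eq:onestep}
h\sum_j\sup_{r,x,y}|G_j(r,x,y)|\lesssim h^{1-\eta}\sum_\lambda\lambda^{-\alpha'}\mu_\lambda
\lesssim h^{1-\eta+3\alpha'/2}=h^{r_2}.
\end{equation}
Thus any bounded number of steps contributes at most $Ch^{r_2}\le Ch^{r_1}$, deterministically.

\textbf{Step 2: martingale decomposition.} By \eqref{eq:JN}, it suffices to prove \eqref{eq:BMO} for the truncated functional of a free process. Fix $u\le u'$. Condition at the first grid point not before $u$, and move the time origin there. By \eqref{eq:onestep}, we need only consider a union $I$ of consecutive steps $I_k=[kh,(k+1)h)$ with $k\ge1$. On $I_k$,
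\[
\bar\xi_r=x_r+\sigma\int_0^{kh}\psi(r-s)\,dB_s,\qquad D_r=\sigma\int_{kh}^r\psi(r-s)\,dB_s,
\]
where $x_r$ is deterministic after the conditioning. So $\bar\xi$ has the form required in Lemma \ref{lem:average}, with $a(r)=k_n(r)\ge r/2$. Moreover, $D|_{I_k}$ is independent of $\cF_{kh}$.

Fix $j$, and put $S_k=\int_{I_k}G_j(r,\bar\xi_r,D_r)\,dr$. Condition on $D|_{I_k}$, apply Lemma \ref{lem:average} on $I_k$, and use \eqref{eq:Gj}. This gives
\[
\E|S_k|^2\lesssim\lambda^{-2\alpha}\mu_\lambda^{2\iota}\,(h\wedge\lambda^{-1})\int_{I_k}r^{2\eta-1}dr.
\]
Orthogonality of martingale differences then yields
\begin{equation}\label{eq:mart}
\Big\|\sum_k\big(S_k-\E[S_k|\cF_{kh}]\big)\Big\|_{L^2}\lesssim\lambda^{-\alpha}\mu_\lambda^\iota\,(h\wedge\lambda^{-1})^{1/2}.
\end{equation}

The compensator is $\int_I\bar G_j(r,\bar\xi_r)\,dr$, where $\bar G_j(r,x)=\E\,G_j(r,x,D_r)$. The variable $D_r\1_{|D_r|\le\rho}$ is centered, so the first-order Taylor term has mean zero. For both values of $\iota$ we get $\|\bar G_j(r)\|_p\lesssim\lambda^{-\alpha}\mu_\lambda^2$. Lemma \ref{lem:average}, now applied on all of $I$, gives
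\begin{equation}\label{eq:comp}
\Big\|\sum_k\E[S_k|\cF_{kh}]\Big\|_{L^2}\lesssim\lambda^{-\alpha-1/2}\mu_\lambda^2.
\end{equation}

\textbf{Step 3: summation over frequencies.} The sum of the bounds \eqref{eq:comp} is
\[
h^3\sum_{\lambda\le h^{-3/2}}\lambda^{3/2-\alpha}+\sum_{\lambda>h^{-3/2}}\lambda^{-\alpha-1/2}\lesssim h^{r_2}.
\]
For $\iota=2$ this also bounds the sum of \eqref{eq:mart}. For $\iota=1$ the latter sum is
\[
h^2\sum_{\lambda\le h^{-1}}\lambda^{1-\alpha}
+h^{3/2}\sum_{h^{-1}<\lambda\le h^{-3/2}}\lambda^{1/2-\alpha}
+\sum_{\lambda>h^{-3/2}}\lambda^{-\alpha-1/2}.
\]
This is $O(h^{1+\alpha})$ if $\alpha>1/2$, and $O(h^{3/2}\log(2n))$ if $\alpha=1/2$.
\end{proof}

\section{Convergence rates and their optimality}\label{sec:proofs}

\subsection{Strong convergence}

\begin{proof}[Proof of Theorem \ref{thm:upper}(i)]
Well-posedness is Corollary \ref{cor:wellposed}. We use Proposition \ref{prop:stability} with $J=\lceil3\log_2n\rceil$. Its exponential factor is bounded if $\alpha>1/2$, and is $O(n^\eps)$ for every $\eps>0$ if $\alpha=1/2$.

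Scheme 1 has bounded drift, and its defect is
\[
R^i=-\cE^1[F,X^{n,i}]-\frac1N\sum_{l\ne i}\cE^1[K,X^{n,i}-X^{n,l}].
\]
Proposition \ref{prop:local} finishes the proof for $\iota=1$.

The drift $\beta^i$ of Scheme 2 is unbounded, so we truncate it. Let $D^i=X^{n,i}-\bar X^{n,i}$ and $M_0=\|F\|_\infty+\|K\|_\infty$. By \eqref{eq:gradfh},
\begin{equation}\label{eq:beta}
|\beta^i_t|\le M_0+Ch^{-1}\Big(|D^i_t|+\frac1N\sum_l|D^l_t|\Big).
\end{equation}
On a step starting at $kh$, let $y(t)=\max_i\|\sup_{[kh,t]}|D^i|\|_{L^q}$. This is finite, because $D$ solves a linear equation with bounded coefficients and zero initial data. By \eqref{eq:mild} and \eqref{eq:beta}, $y(t)\lesssim_qh^{3/2}+\int_{kh}^ty(r)\,dr$. Hence $y\lesssim_qh^{3/2}$. It follows that $\beta^i_t$ has bounded moments, and that the event
\[
\Omega_i=\{(\beta^i)^*\le M_0+1\}
\]
satisfies $\PP(\Omega_i^c)\lesssim_qh^{q/2-1}$ for every $q$, uniformly in $i$ and $N$.

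Let $\widetilde Z^i$ have initial value $Z^i_0$, noise $W^i$ and drift $\widetilde\beta^i=\beta^i\1_{|\beta^i|\le M_0+1}$. It coincides with $Z^{n,i}$ on $\Omega_i$, and H\"older's inequality gives $\|(\widetilde Z^i-Z^{n,i})^*\|_{L^m}\lesssim h^3$. Each of
\[
\widetilde\beta^i_t-\beta^i_t,\qquad T_2F(t,X^{n,i})-T_2F(t,\widetilde X^i),\qquad
T_2K(t,X^{n,i}-X^{n,l})-T_2K(t,\widetilde X^i-\widetilde X^l)
\]
has bounded moments and vanishes on $\Omega_i\cap\Omega_l$. So each is $O(h^3)$ in $L^{2m}$. The defect of $\widetilde Z$ is therefore
\[
-\cE^2[F,\widetilde X^i]-\frac1N\sum_{l\ne i}\cE^2[K,\widetilde X^i-\widetilde X^l],
\]
up to a term whose supremum is $O(h^3)$ in $L^{2m}$. Since $r_2<3$, Propositions \ref{prop:stability} and \ref{prop:local} give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}(ii)]
For any measurable flow $\varrho$ of probability measures, $\|F+K*\varrho\|_{\alpha,p}\le M$. So \eqref{eq:SDE} with this force has a unique strong solution. Let $\mathcal T\varrho$ be the flow of laws of its position. Girsanov's theorem and Pinsker's inequality give
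\[
\|(\mathcal T\varrho)_t-(\mathcal T\varrho')_t\|_{\rm TV}^2\lesssim\|K\|_\infty^2\int_0^t\|\varrho_s-\varrho'_s\|_{\rm TV}^2\,ds.
\]
Thus $\mathcal T$ has a unique fixed point, and the processes $Z^{\infty,i}$ are well defined and i.i.d. Their defect is
\[
R^i_t=\int_0^t\Big((K*\varrho)(r,X^{\infty,i}_r)-\frac1N\sum_{l\ne i}K(r,X^{\infty,i}_r-X^{\infty,l}_r)\Big)dr.
\]
Given $X^{\infty,i}_r$, the integrand is, up to $O(1/N)$, equal to $1/N$ times a sum of $N-1$ independent bounded centered variables. Hence $\|(R^i)^*\|_{L^{2m}}\lesssim N^{-1/2}$. Proposition \ref{prop:stability} with $J\to\infty$ bounds $Z^i-Z^{\infty,i}$, and part (i) bounds $Z^i-Z^{n,i}$.
\end{proof}

\subsection{Discontinuous forces}

\begin{proof}[Proof of Theorem \ref{thm:upper}(iii)]
We take $t=1$; the proof for other times is the same. By conditioning on $\{Z_0\in\mathcal A\}$ for sets $\mathcal A$ of probability close to one, we may assume that the density of $Z_0$ is bounded and compactly supported. Then
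\begin{equation}\label{eq:density}
\|g(X_0+cV_0+\zeta)\|_{L^2}\lesssim\|g\|_2
\end{equation}
for every $c\in\R$ and every $\zeta$ independent of $Z_0$.

Use \eqref{eq:density} in place of \eqref{eq:gauss} in the proof of Lemma \ref{lem:average}. This shows that the lemma holds with $x_r=X_0+\psi(r)V_0$, with the norm $\|\cdot\|_2$, and with $\eta=1/4$. Steps 2 and 3 of Proposition \ref{prop:local} then apply from time zero, with $\iota=1$ and $\rho=\infty$. The first step and a final incomplete step contribute $O(h^{1+3\alpha/2})$ in $L^2$, by \eqref{eq:density} and $\|F(r,\cdot+y)-F(r)\|_2\lesssim|y|^\alpha$. So, for a free process started from $Z_0$,
\[
\sup_t\|\cE^1_t[F,\xi]\|_{L^2}\lesssim h^{1+\alpha}\log(2n).
\]

Define $Y,U,A,H$ as in Proposition \ref{prop:stability}, with $\widetilde Z=Z^n$ and $J=\lceil2\log_2(2n)\rceil$. By \eqref{eq:girsanov}, $\sup_t\E|H_t|\lesssim Jh^{1+\alpha}$. Divide $[0,1]$ into intervals $I_k=[t_k,t_{k+1}]$ of length $\theta=1/\lceil J^{2/3}\rceil$, and put
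\begin{gather*}
a_k(r)=\gamma+|A_r-A_{t_k}|,\qquad
\Theta_k=\theta\int_{I_k}a_k^2\,dr+\theta^2a_k(t_{k+1})^2,\\
y_k=|U_{t_k}|+\theta^{-1}|Y_{t_k}|,\qquad
\mathsf e_k=|H_{t_k}|+|H_{t_{k+1}}|+\Big(\theta^{-1}\int_{I_k}|H_r|^2dr\Big)^{1/2}.
\end{gather*}
For a free process and $r\in I_k$, the second moment of $\int_{t_k}^r\nabla F_{\le J}(s,\xi_s)\,ds$ is at most $CJ^2\int_{I_k}s^{-1/2}ds$. Minkowski's inequality in the interpolation parameter $u$, followed by \eqref{eq:girsanov} for each $u$, gives
\begin{equation}\label{eq:Theta}
\E\Big(\sum_k\Theta_k\Big)^{1/2}\lesssim1+\theta J\lesssim J^{1/3}.
\end{equation}

For $r\in I_k$, equation \eqref{eq:volterra} and the Cauchy--Schwarz inequality give
\[
|U_r|^2\le3\big(|U_{t_k}|+a_k(r)|Y_{t_k}|+|H_r|+|H_{t_k}|\big)^2
+3\Big(\theta a_k(r)^2+\int_{I_k}a_k^2\Big)\int_{t_k}^r|U_s|^2ds.
\]
By Gr\"onwall's lemma, $\theta^{-1}\int_{I_k}|U_s|^2ds\lesssim e^{7\Theta_k}(y_k+\mathsf e_k)^2$. Insert this in the same inequality at $r=t_{k+1}$, and use $Y'=U$. We obtain $y_{k+1}\le e^{C(1+\Theta_k)}(y_k+\mathsf e_k)$, and so
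\[
|Z_1-Z_1^n|\le\exp\Big(C\theta^{-1}+C\sum_k\Theta_k\Big)\sum_k\mathsf e_k.
\]
By \eqref{eq:Theta}, the exponent divided by $J^{2/3}$ is bounded in probability. Also $\E\sum_k\mathsf e_k\lesssim J^{5/3}h^{1+\alpha}$. Since $J\asymp\log(2n)$, the assertion follows.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\ge2d$, the upper bounds follow from Theorem \ref{thm:upper}(i) with $\lfloor n/(2d)\rfloor$ steps. For smaller $n$ take $\widehat Z=0$. For the lower bounds it suffices to construct forces with $\|F\|_{\alpha,\infty}\lesssim1$, since the estimates below are homogeneous in $F$.

\textbf{Step 1: reduction to finitely many Gaussian variables.} Superscripts in parentheses denote coordinates. Take $F=f\mathbf e_d$, where $f$ is smooth and does not depend on $x^{(d)}$. The first $d-1$ coordinates are then free, and
\[
V^{(d)}_1=\int_0^1e^{-\gamma(1-t)}\,dW^{(d)}_t+\int_0^1e^{-\gamma(1-t)}f(t,X_t)\,dt.
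\]
Write $\xi=X^{(1)}$. Divide $[1/2,1]$ into intervals $I_1,\dots,I_L$ of length $\tau=1/(2L)$. Here $L=C_1n$, and $C_1$ is a large integer chosen at the end.

Fix $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[1/3,2/3]$. Let
\[
\chi_i(t)=c_\tau\tau^{3/2}\chi\big((t-\min I_i)/\tau\big),\qquad u_i=\chi_i''+\gamma\chi_i',
\]
where $c_\tau\asymp1$ is chosen so that the $u_i$ are orthonormal in $L^2(0,1)$. Put
\[
g_i=\int_0^1u_i\,dW^{(1)},\qquad W^\circ_t=W_t-\mathbf e_1\sum_ig_i\int_0^tu_i(s)\,ds.
\]
The vector $g$ is standard Gaussian and independent of $\cR:=\sigma(\omega_0,W^\circ)$. Moreover $\xi=\xi^\circ+\sum_ig_i\chi_i$, where $\xi^\circ$ is a centered Gaussian process determined by $W^\circ$. Let $X^\circ$ be $X$ with $\xi$ replaced by $\xi^\circ$. Up to an $\cR$-measurable term, $V^{(d)}_1$ equals
\[
\Phi(g)=\sum_i\varphi_i(g_i),\qquad
\varphi_i(y)=\int_{I_i}e^{-\gamma(1-t)}f\big(t,X^\circ_t+y\chi_i(t)\mathbf e_1\big)\,dt,
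\]
and the functions $\varphi_i$ are $\cR$-measurable.

Given $\cR$ and the previous measurements, each measurement is an affine function of $g$. Let $\cG=\cR\vee\sigma(y_1,\dots,y_n)$. The output $\widehat Z$ is $\cG$-measurable, so Lemma \ref{lem:conditioning} gives
\begin{equation}\label{eq:chaos}
\E|Z_1-\widehat Z|^2\ge\E\big|Q\,\E[\nabla\Phi(g)|\cG]\big|^2
+\tfrac12\,\E\big\|Q\,\E[\nabla^2\Phi(g)|\cG]\,Q\big\|_{\rm HS}^2.
\end{equation}
Here $Q$ is a random orthogonal projection with $\operatorname{rank}(I-Q)\le n$. For a non-adaptive method it depends only on $\omega_0$.

We shall use the events $\Omega_i=\{\sup_{I_i}|(\xi^\circ)'|\le1\}\in\cR$. We have $\PP((\xi')^*\le1/2)>0$ and $|\chi_i'|\lesssim\tau^{1/2}$. Hence $\PP(\Omega_i)\gtrsim1$ for small $\tau$.

\textbf{Step 2: non-adaptive methods.} Take $\lambda=\tau^{-1}$ and $f(x)=\lambda^{-\alpha}\cos(\lambda x^{(1)})$. Let $a=\E[\nabla\Phi(g)|\cR]$ and $\Sigma=\E[aa^\top]$. The projection $Q$ is $\cR$-measurable and independent of $a$. By \eqref{eq:chaos} and Jensen's inequality,
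\begin{equation}\label{eq:trace}
\E|Z_1-\widehat Z|^2\ge\E|Qa|^2\ge\operatorname{tr}\Sigma-n\|\Sigma\|_{\rm op}.
\end{equation}
Put $\delta=\lambda^{1-\alpha}\tau^{5/2}=\tau^{\alpha+3/2}$. We show that $\operatorname{tr}\Sigma\gtrsim L\delta^2$ and $\|\Sigma\|_{\rm op}\lesssim\delta^2$.

Averaging over $g_i$ gives $a_i=-\lambda^{1-\alpha}\operatorname{Im}J_i$, where
\[
J_i=\int_{I_i}w_i(t)e^{\ii\lambda\xi^\circ_t}\,dt,\qquad
w_i=e^{-\gamma(1-t)}\chi_i\,e^{-\lambda^2\chi_i^2/2},\qquad\int w_i\asymp\tau^{5/2}.
\]
On $\Omega_i$ the phase $\lambda\xi^\circ$ varies by at most one over $I_i$, so $|J_i|\ge\cos(1)\int w_i$. For $s,t\in I_i$ and small $\tau$,
\[
\Var(\xi^\circ_s+\xi^\circ_t)=\Var(\xi_s+\xi_t)-(\chi_i(s)+\chi_i(t))^2\gtrsim1.
\]
Hence $|\E J_i^2|\le e^{-c\lambda^2}(\int w_i)^2$. Since $2(\operatorname{Im}J_i)^2=|J_i|^2-\operatorname{Re}J_i^2$, we get $\E a_i^2\gtrsim\delta^2$ for small $\tau$.

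For the operator norm, let $z\in\R^L$ and $w=e^{-\gamma(1-t)}\sum_iz_i\chi_i$. For $1/2\le s\le t\le1$,
\[
\Var(\xi_t-\xi_s)\ge\int_0^s\big(\psi(t-u)-\psi(s-u)\big)^2du\gtrsim(t-s)^2.
\]
Jensen's and Young's inequalities give
\begin{align*}
\E(z\cdot a)^2&\le\E\big(z\cdot\nabla\Phi(g)\big)^2
\le\lambda^{2-2\alpha}\iint|w(s)w(t)|\,e^{-c\lambda^2(t-s)^2}\,ds\,dt\\
&\lesssim\lambda^{1-2\alpha}\int w^2\lesssim\delta^2|z|^2.
\end{align*}
For large $C_1$, the right side of \eqref{eq:trace} is therefore at least $cL\delta^2\asymp n^{-2-2\alpha}$.

\textbf{Step 3: adaptive methods.} Now take $\lambda=\tau^{-3/2}$. Fix a nonzero $\phi\in C_c^\infty(0,1)$ with $\phi\ge0$. For signs $\epsilon_k,\epsilon_k'\in\{-1,1\}$, set
\[
f=\lambda^{-\alpha}\sum_{|k|\le4\lambda}\phi(\lambda\mathsf c-k)\big(\epsilon_k\cos(\lambda x^{(1)})+\epsilon_k'\sin(\lambda x^{(1)})\big).
\]
Here $\mathsf c=t$ if $d=2$, and $\mathsf c=x^{(2)}$ if $d\ge3$. In the second case $f$ does not depend on time. We have $\|f\|_\infty\lesssim\lambda^{-\alpha}$ and $\|\nabla_xf\|_\infty\lesssim\lambda^{1-\alpha}$, so $\|f\|_{\alpha,\infty}\lesssim1$.

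Choose any method for each of the finitely many sign patterns. Draw the signs independently and uniformly, and include them in $\omega_0$. It suffices to bound the resulting mean square error from below by $cn^{-2r_2}$, with $c$ independent of the chosen methods.

Write $\mathsf c_t$ for $t$ or $X^{(2)}_t$, respectively. Intersect each $\Omega_i$ with the event
\[
\{1\le\mathsf c_t'\le2\text{ and }|\mathsf c_t|\le3\text{ for all }t\in[1/2,1]\}.
\]
This event belongs to $\cR$, is independent of $W^{(1)}$, and has a fixed positive probability. So we still have $\PP(\Omega_i)\gtrsim1$. Differentiating twice,
\begin{gather*}
\varphi_i''(y)=-\lambda^{-\alpha}\sum_k\big(\epsilon_k\operatorname{Re}J_{ik}(y)+\epsilon_k'\operatorname{Im}J_{ik}(y)\big),\\
J_{ik}(y)=\int_{I_i}e^{-\gamma(1-t)}\phi(\lambda\mathsf c_t-k)\,(\lambda\chi_i)^2\,e^{\ii\lambda(\xi^\circ_t+y\chi_i)}\,dt.
\end{gather*}
Put $\delta^2=\lambda^{-2\alpha-1}\tau$, and note that $\lambda\chi_i\lesssim1$. On $\Omega_i$, at most $C\lambda\tau$ of the $J_{ik}$ are nonzero, and each is $O(\lambda^{-1})$. Khintchine's inequality gives
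\begin{equation}\label{eq:fourth}
\E\big[\varphi_i''(g_i)^4\,\1_{\Omega_i}\big]\lesssim\delta^4.
\end{equation}

Averaging over $g_i$ replaces $e^{\ii\lambda y\chi_i}$ by the positive factor $e^{-\lambda^2\chi_i^2/2}$. On $\Omega_i$, for small $\tau$, at least $c\lambda\tau$ of the time intervals $\{t\ge1/2:k\le\lambda\mathsf c_t\le k+1\}$ lie in the middle third of $I_i$. Each has length between $1/(2\lambda)$ and $1/\lambda$. On each of them $\lambda\chi_i\asymp1$, and the phase $\lambda\xi^\circ$ varies by at most one. For these $k$ we have $|\E[J_{ik}(g_i)|\cR]|\gtrsim\lambda^{-1}$. Orthogonality of the signs gives
\begin{equation}\label{eq:second}
\E\big[\E[\varphi_i''(g_i)|\cR]^2\,\1_{\Omega_i}\big]\gtrsim\delta^2.
\end{equation}

The matrix $\mathsf H=\E[\nabla^2\Phi(g)|\cG]$ is diagonal, with entries $\mathsf H_i=\E[\varphi_i''(g_i)|\cG]$. Since $\Omega_i\in\cR\subset\cG$, Jensen's inequality turns \eqref{eq:fourth} and \eqref{eq:second} into
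\[
\E[\mathsf H_i^4\1_{\Omega_i}]\lesssim\delta^4,\qquad\E[\mathsf H_i^2\1_{\Omega_i}]\gtrsim\delta^2.
\]
By the Paley--Zygmund inequality there is $c_1>0$ such that $\PP(|\mathsf H_i|\ge c_1\delta)\ge c_1$ for every $i$.

Let $\nu$ be the number of indices with $|\mathsf H_i|\ge c_1\delta$. The matrix $\mathsf H-Q\mathsf HQ$ has rank at most $2n$. By the Eckart--Young theorem on best approximation of given rank, $\|Q\mathsf HQ\|_{\rm HS}^2\ge(\nu-2n)c_1^2\delta^2$. Thus \eqref{eq:chaos} gives, for large $C_1$,
\[
\E|Z_1-\widehat Z|^2\ge\tfrac12c_1^2\delta^2(c_1L-2n)\gtrsim\lambda^{-2\alpha-1}\asymp n^{-3\alpha-3/2}.
\]
This is the second lower bound.
\end{proof}

\appendix
\section{A technical lemma}

The first assertion below is standard in information-based complexity; see \cite{TWW}.

\begin{lemma}\label{lem:conditioning}
Let $g$ be a standard Gaussian vector in $\R^L$, independent of a $\sigma$-field $\cG_0$. For $k=1,\dots,n$, let $v_k\in\R^L$ be $\cG_{k-1}$-measurable, and put $\cG_k=\cG_{k-1}\vee\sigma(v_k\cdot g)$. Let $Q$ be the orthogonal projection onto $\{v_1,\dots,v_n\}^\perp$. Then, given $\cG_n$, the vector $g$ is Gaussian with covariance $Q$. If $\Phi$ is a $\cG_0$-measurable $C^2$ function on $\R^L$ that is bounded together with its first two derivatives, then
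\[
\Var(\Phi(g)|\cG_n)\ge\big|Q\,\E[\nabla\Phi(g)|\cG_n]\big|^2+\tfrac12\big\|Q\,\E[\nabla^2\Phi(g)|\cG_n]\,Q\big\|_{\rm HS}^2.
\]
\end{lemma}

\begin{proof}
Let $Q_k$ be the projection onto $\{v_1,\dots,v_k\}^\perp$. Suppose that $g$ is conditionally Gaussian with covariance $Q_{k-1}$ given $\cG_{k-1}$. Under this conditioning $v_k$ is deterministic. Observing $v_k\cdot g$ fixes the coordinate along $Q_{k-1}v_k$ and leaves the orthogonal coordinates independent of it. The new covariance is therefore $Q_k$, which proves the first assertion by induction.

Now condition on $\cG_n$. Write $g$ as its mean plus $\sum_iz_ie_i$, where $(e_i)$ is an orthonormal basis of the range of $Q$ and the $z_i$ are independent standard normal variables. The variables $z_i$, $(z_i^2-1)/\sqrt2$ and $z_iz_l$ for $i<l$ are centered and orthonormal. By Gaussian integration by parts, the corresponding coefficients of $\Phi(g)$ are the conditional expectations of $\partial_{e_i}\Phi$, $\partial_{e_i}^2\Phi/\sqrt2$ and $\partial_{e_i}\partial_{e_l}\Phi$. Bessel's inequality gives the bound.
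\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BDG} O. Butkovsky, K. Dareiotis and M. Gerencs\'er, Approximation of SDEs: a stochastic sewing approach, \emph{Probab. Theory Related Fields} 181 (2021).

\bibitem{CG} R. Catellier and M. Gubinelli, Averaging along irregular curves and regularisation of ODEs, \emph{Stochastic Process. Appl.} 126 (2016).

\bibitem{CdR} P.-E. Chaudru de Raynal, Strong existence and uniqueness for degenerate SDE with H\"older drift, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017).

\bibitem{CH} Z. Chen and Z. Hao, Strong well-posedness of kinetic SDEs with spatially $1/2$-H\"older drifts, arXiv:2612.34720.

\bibitem{Da} A. M. Davie, Uniqueness of solutions of stochastic differential equations, \emph{Int. Math. Res. Not.} (2007).

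\bibitem{EMY} S. Ellinger, T. M\"uller-Gronbach and L. Yaroslavtseva, Sharp lower error bounds for strong approximation of SDEs with a drift coefficient of H\"older or Sobolev regularity using a Weierstra{\ss} scale, arXiv:2504.20728.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the solution of a transport equation, \emph{J. Funct. Anal.} 76 (1988).

\bibitem{HLL} Z. Hao, K. L\^e and C. Ling, Quantitative approximation of stochastic kinetic equations: from discrete to continuum, arXiv:2409.05706, version of September 2024.

\bibitem{HLL2} Z. Hao, K. L\^e and C. Ling, Weak approximation of kinetic SDEs: closing the criticality gap, arXiv:2602.18411.

\bibitem{HZZ} Z. Hao, X. Zhang and X. Zhao, Quantitative propagation of chaos and fluctuations for kinetic McKean--Vlasov SDEs with singular interaction kernels, arXiv:2607.13379.

\bibitem{Ho} T. Holding, Propagation of chaos for H\"older continuous interaction kernels via Glivenko--Cantelli, arXiv:1608.02877.

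\bibitem{Le} K. L\^e, Quantitative John--Nirenberg inequality for stochastic processes of bounded mean oscillation, arXiv:2210.15736.

\bibitem{LS} G. Leobacher and M. Sz\"olgyenyi, Convergence of the Euler--Maruyama method for multidimensional SDEs with discontinuous drift and degenerate diffusion coefficient, \emph{Numer. Math.} 138 (2018).

\bibitem{Ling} C. Ling, Strong convergence of the Euler scheme for singular kinetic SDEs driven by $\alpha$-stable processes, arXiv:2412.05142.

\bibitem{Oz} T. Ozaki, A bridge between nonlinear time series models and nonlinear stochastic dynamical systems: a local linearization approach, \emph{Statist. Sinica} 2 (1992).

\bibitem{TWW} J. F. Traub, G. W. Wasilkowski and H. Wo\'zniakowski, \emph{Information-Based Complexity}, Academic Press, 1988.

\bibitem{Ya} L. Yaroslavtseva, An adaptive strong order 1 method for SDEs with discontinuous drift coefficient, \emph{J. Math. Anal. Appl.} 513 (2022).

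\end{thebibliography}
\end{document}
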